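\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Three partitions of the canonical basis]{A short proof that three partitions\\ of the canonical basis coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ye proved that two partitions of the canonical basis defined by Lusztig agree with each other and with the one given by Kashiwara's Demazure crystals. We give a shorter proof, by checking that all three obey one recursion. The check consists of an identity for Demazure products and a two-sided inequality for the coefficients of a totally nonnegative element. It needs no theorem about Demazure modules or Demazure crystals.
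\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Canonical bases and total positivity}

Fix a simply-laced split connected reductive group $G$ over $\BR$, with Weyl group $W$ and longest element $w_0$. Write $\bfB$ for the canonical basis \cite{Lus90} of the negative half of its quantum group. There are three ways to attach a subset of $\bfB$ to an element $w\in W$.
\begin{itemize}
\item A reduced word for $w_0$ gives coordinates on $\bfB$. The Demazure product of the letters at which the coordinates of $b$ vanish is an element $\chi(b)\in W$ \cite[Section 10]{Lus19}. The condition $\chi(b)\ge ww_0$ defines $\bfB_w^{\{1\}}$.
\item A point of the totally positive cell $\CB_{e,w,>0}$ of the flag variety determines a line in each simple $G$-module. The basis elements that occur in these lines form $\bfB_w^{tp}$ \cite[Section 2.4]{Lus21}.
\item Applying powers of the lowering operators $\tilde f_i$ to $1\in\bfB$ along a reduced word for $w$ produces the Demazure crystal $\bfB_w^{rep}$ \cite{Kas93}.
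\end{itemize}
In each case, removing from the set for $w$ the sets for all $v<w$ leaves the pieces of a partition of $\bfB$. Lusztig conjectured in \cite{Lus21} that the first two constructions agree.

\subsection{Main result}

We give a new proof of the following theorem of Ye \cite{Ye}, which settled the conjecture.

\begin{thmintro}
The equalities $\bfB_w^{\{1\}}=\bfB_w^{tp}=\bfB_w^{rep}$ hold for every $w\in W$.
\end{thmintro}

Let $h_i(b)$ be the top element of the $i$-string through $b$. We show that, for any reduced word $(i_1,\dots,i_n)$ for $w$, each of the three sets equals
\begin{equation}\label{eq:test}
\{b\in\bfB \mid h_{i_n}\cdots h_{i_1}(b)=1\}.
\end{equation}
For $\bfB_w^{\{1\}}$ and $\bfB_w^{rep}$ this follows from the identity $\chi(h_i(b))=s_i*\chi(b)$. For $\bfB_w^{tp}$ it follows from the inequality in Proposition~\ref{prop:ineq}, whose source is that a product of elements $y_j(t)$ is an eigenvector of the derivation $\partial/\partial F_i$.

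\subsubsection{Earlier work}

The proof in \cite{Ye} writes $\bfB_w^{rep}$ as a union of coordinate cones indexed by reduced subwords for $ww_0$. It does so by an exchange argument and by following the cones through braid moves. It then compares $\bfB_w^{rep}$ with $\bfB_w^{tp}$ using Kashiwara's theorem that Demazure crystals span Demazure modules. We need neither the cones nor Kashiwara's theorem. The description by cones was obtained earlier, for Mirkovi\'c--Vilonen polytopes, by Naito and Sagaki \cite[Theorem 3.2.1]{NS}. The inclusion of $\bfB_w^{tp}$ in the Demazure crystal appears in \cite[2.4]{Lus20}.

\subsubsection{Origin of the ingredients}

The description \eqref{eq:test} of $\bfB_w^{rep}$ is a known consequence of \cite{Kas93}, although we reprove it. The derivation we use is Kashiwara's operator $e_i'$ \cite{Kas91} at $q=1$. The lower bound in Proposition~\ref{prop:ineq} reflects the familiar fact that string data are the exponents of leading monomials; see \cite{Kav}. The idea that positivity forces compatibility with Demazure modules appears in the work of Fujita and Oya \cite[Section 4]{FO}, who study the dual form of the two positivity properties in (B1) below.

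\section{Preliminaries}

\subsection{The Demazure product}

Let $s_i$ ($i\in I$) be the simple reflections, $e$ the identity of $W$, and $\le$ the Bruhat order. The Demazure product $*$ is the associative product on $W$ for which $s_i*z$ is the larger of $z$ and $s_iz$. We will use that
\begin{equation}\label{eq:lift}
\text{if } u<s_iu, \text{ then }\quad u\le z\iff s_iu\le s_i*z.
\end{equation}
This is a form of the lifting property \cite[Proposition 2.2.7]{BB}. Indeed, put $\bar z=s_i*z$, so that $s_i\bar z<\bar z$. Either side of \eqref{eq:lift} implies $u<\bar z$, and lifting then gives both $s_iu\le\bar z$ and $u\le s_i\bar z\le z$.

\subsection{Canonical bases}\label{sec:bases}

The set $\bfB$ carries Kashiwara operators $\tilde e_i,\tilde f_i$ and functions $\ve_i(b)=\max\{k\mid \tilde e_i^{\,k}b\ne0\}$. Put $h_i(b)=\tilde e_i^{\,\ve_i(b)}b$. Then
\begin{equation}\label{eq:head}
\ve_i(h_i(b))=0,\qquad b=\tilde f_i^{\,\ve_i(b)}h_i(b),\qquad h_i(\tilde f_ib)=h_i(b).
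\end{equation}

Specializing at $q=1$, we regard $\bfB$ as a basis of the real enveloping algebra $\bff=U(\mathfrak n^-)$, with Chevalley generators $F_i$ and divided powers $F_i^{(k)}=F_i^k/k!$. Let $c_b(u)$ be the coefficient of $b$ in $u$. We write $u\ge u'$ if $c_b(u)\ge c_b(u')$ for all $b\in\bfB$. Let $\partial_i$ be the derivation of $\bff$ with $\partial_iF_j=\delta_{ij}$. Equivalently, $F_i\otimes\partial_iu$ is the component in $\BR F_i\otimes\bff$ of the coproduct of $u$.

We use two basic properties of $\bfB$. The first is a case of the positivity of the product and coproduct in simply-laced type \cite[Theorem 14.4.13]{Lus93}. For the second, see \cite[Theorem 14.3.2]{Lus93} and \cite[Section 3.1]{Kas93}.
\begin{itemize}
\item[(B1)] For all $b\in\bfB$ and $i\in I$, we have $F_ib\ge0$ and $\partial_ib\ge0$.
\item[(B2)] The space $F_i^k\bff$ is spanned by the $b\in\bfB$ with $\ve_i(b)\ge k$. If $\ve_i(b)=k$, then $b\equiv F_i^{(k)}h_i(b)$ modulo $F_i^{k+1}\bff$.
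\end{itemize}

The basis $\bfB$ is homogeneous, and the graded pieces of $\bff$ are finite-dimensional. So the product, $c_b$, $\partial_i$ and $\ge$ extend, degree by degree, to formal series such as
\[
y_i(t)=\sum_{k\ge0}t^kF_i^{(k)}\qquad(t\in\BR).
\]

For a dominant weight $\lambda$, let $L(\lambda)$ be the simple $G$-module with highest weight vector $\eta_\lambda$, and let $\bfB(\lambda)=\{b\in\bfB\mid b\eta_\lambda\ne0\}$. The vectors $b\eta_\lambda$ with $b\in\bfB(\lambda)$ are a basis of $L(\lambda)$, and the sets $\bfB(\lambda)$ exhaust $\bfB$ \cite[Section 8]{Lus90}.

\subsection{Lusztig's parametrization}\label{sec:param}

Each reduced word $\bfi=(i_1,\dots,i_m)$ for $w_0$ gives a bijection $\bfB\to\BN^m$, $b\mapsto(a_1,\dots,a_m)$, with the following properties \cite[Section 2]{Lus90}, \cite[Chapter 42]{Lus93}.
\begin{itemize}
\item[(L1)] The element $1$ has coordinates $(0,\dots,0)$. We have $\ve_{i_1}(b)=a_1$, and $\tilde f_{i_1}$ adds $1$ to $a_1$ and fixes the other coordinates. Thus $h_{i_1}$ replaces $a_1$ by $0$.
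\item[(L2)] A commutation move $(i,j)\to(j,i)$ swaps the two coordinates involved. A braid move $(i,j,i)\to(j,i,j)$ changes the three coordinates involved by the involution
\[
(k,l,r)\mapsto(k',l',r')=\bigl(l+r-\min(k,r),\ \min(k,r),\ k+l-\min(k,r)\bigr).
\]
\end{itemize}

\subsection{Flag varieties}\label{sec:flag}

Fix a pinning of $G$, with opposite Borel subgroups $B^\pm$. Its negative simple root subgroups act on $L(\lambda)$ by the series $y_i(t)$, and we denote their elements by the same symbols. Let $\CB_{e,w,>0}$ be the set of totally nonnegative points of $G/B^+$, in the sense of \cite{Lus94a}, that lie in both $B^+wB^+/B^+$ and $B^-B^+/B^+$. For any reduced word $(i_1,\dots,i_n)$ for $w$, this set consists of the cosets $gB^+$ with
\begin{equation}\label{eq:g}
g=y_{i_1}(t_1)\cdots y_{i_n}(t_n),\qquad t_1,\dots,t_n>0.
\end{equation}
This is the case $v=e$ of \cite[Theorem 11.3]{MR}.

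\section{Stratifications of the canonical basis}

Call a family $(S_w)_{w\in W}$ of subsets of $\bfB$ \emph{recursive} if
\[
S_e=\{1\},\qquad S_w=h_i^{-1}(S_{s_iw})\quad\text{whenever } s_iw<w.
\]
In a recursive family, $S_w$ is the set \eqref{eq:test} for every reduced word for $w$.

\subsection{Stratification by Demazure crystals}

Following \cite[Proposition 3.2.5]{Kas93}, let $\bfB_w^{rep}$ consist of the elements
\[
\tilde f_{i_1}^{\,k_1}\cdots\tilde f_{i_n}^{\,k_n}1,\qquad k_1,\dots,k_n\in\BN,
\]
where $(i_1,\dots,i_n)$ is a reduced word for $w$. The superscript refers to Kashiwara's theorem that $\bfB_w^{rep}\cap\bfB(\lambda)$ gives a basis of the Demazure module for $w$ in $L(\lambda)$. We use only the definition.

\begin{lem}\label{lem:rep}
If $(S_w)$ is recursive and every $S_w$ is stable under every $h_i$, then $S_w=\bfB_w^{rep}$.
\end{lem}

\begin{proof}
If $h_i(S)\subset S$, then $h_i^{-1}(S)=\bigcup_{k\ge0}\tilde f_i^{\,k}S$ by \eqref{eq:head}. Apply this at each letter of any reduced word for $w$.
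\end{proof}

\subsection{Stratification by the one-element semifield}

Let $b$ have coordinates $(a_1,\dots,a_m)$ for the word $\bfi$. Following \cite[Section 10]{Lus19}, with the indexing of \cite[Section 3.2]{Ye}, let $\chi(b)$ be the Demazure product, from left to right, of the $s_{i_k}$ with $a_k=0$. Put
\[
\bfB_w^{\{1\}}=\{b\in\bfB\mid\chi(b)\ge ww_0\}.
\]

Lusztig showed that $\chi(b)$ does not depend on $\bfi$. For completeness, here is the check for a braid move in (L2); commutation moves are clear. If $l>0$, then $k',r'>0$, and both triples contribute $s_i$ if $\min(k,r)=0$ and $e$ otherwise. The case $l'>0$ is symmetric. If $l=l'=0$, the move is $(k,0,r)\mapsto(r,0,k)$ with $kr=0$. Both triples then contribute $s_is_j$, $s_js_i$ or $s_is_js_i=s_js_is_j$, according as only $k$, only $r$, or both vanish.

\begin{prop}\label{prop:chi}
For all $b\in\bfB$ and $i\in I$, we have $\chi(h_i(b))=s_i*\chi(b)$.
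\end{prop}

\begin{proof}
Choose $\bfi$ with $i_1=i$, and let $z$ be the contribution of $a_2,\dots,a_m$ to $\chi(b)$. By (L1), $\chi(h_i(b))=s_i*z$. Also $\chi(b)$ is $z$ or $s_i*z$, and $s_i*s_i=s_i$.
\end{proof}

\begin{cor}\label{cor:one}
The family $(\bfB_w^{\{1\}})$ is recursive, and $\bfB_w^{\{1\}}=\bfB_w^{rep}$.
\end{cor}

\begin{proof}
By length, $\chi(b)=w_0$ exactly when all $m$ coordinates of $b$ vanish. Hence $\bfB_e^{\{1\}}=\{1\}$. If $s_iw<w$, then $ww_0<s_iww_0$, so \eqref{eq:lift} and Proposition~\ref{prop:chi} give
\[
\chi(b)\ge ww_0\iff\chi(h_i(b))\ge s_iww_0.
\]
Thus the family is recursive. Since $\chi(h_i(b))\ge\chi(b)$ for every $i$, Lemma~\ref{lem:rep} applies.
\end{proof}

\subsection{Stratification by total positivity}

Take a point $gB^+\in\CB_{e,w,>0}$. Following \cite[Section 2.4]{Lus21}, let $\bfB_w^{tp}(\lambda)$ be the set of $b\in\bfB(\lambda)$ for which $b\eta_\lambda$ occurs in $g\eta_\lambda$, and let $\bfB_w^{tp}=\bigcup_\lambda\bfB_w^{tp}(\lambda)$. We will see that the choice of point does not matter. Taking $g$ as in \eqref{eq:g}, we have $g\eta_\lambda=\sum_{b\in\bfB(\lambda)}c_b(g)\,b\eta_\lambda$, and so
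\begin{equation}\label{eq:supp}
\bfB_w^{tp}(\lambda)=\{b\in\bfB(\lambda)\mid c_b(g)\ne0\}.
\end{equation}

\begin{prop}\label{prop:ineq}
Let $g$ be as in \eqref{eq:g} with $n\ge1$. Put $i=i_1$, write $g=y_i(t_1)g'$, and let $\tau$ be the sum of the $t_j$ with $i_j=i$. For $b\in\bfB$, put $k=\ve_i(b)$ and $b_0=h_i(b)$. Then
\[
t_1^k\,c_{b_0}(g')\ \le\ c_b(g)\ \le\ \tau^k\,c_{b_0}(g').
\]
\end{prop}

\begin{proof}
By (B1), the operators $F_i^{(k)}$ and $\partial_i$ preserve $\ge$, and $g,g'\ge0$. In particular $g'\ge c_{b_0}(g')\,b_0$ and $g\ge c_b(g)\,b$.

By (B2), $c_b(F_i^{(k)}b_0)=1$. Since $g\ge t_1^kF_i^{(k)}g'\ge t_1^k\,c_{b_0}(g')\,F_i^{(k)}b_0$, taking the coefficient of $b$ gives the lower bound.

For the upper bound, we have $\partial_iy_j(t)=\delta_{ij}\,t\,y_j(t)$, hence $\partial_ig=\tau g$. Therefore
\[
\tau^kg=\partial_i^kg\ \ge\ c_b(g)\,\partial_i^kb.
\]
Now work modulo left multiples of $F_i$, on which $c_{b_0}$ vanishes by (B2). We have $g\equiv g'$. Also $b\in F_i^{(k)}b_0+F_i^{k+1}\bff$, so the Leibniz rule gives $\partial_i^kb\equiv b_0$. Taking the coefficient of $b_0$ in the display gives $\tau^kc_{b_0}(g')\ge c_b(g)$.
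\end{proof}

\begin{cor}\label{cor:tp}
We have $\bfB_w^{tp}(\lambda)=\bfB_w^{\{1\}}\cap\bfB(\lambda)$ for every dominant $\lambda$, and hence $\bfB_w^{tp}=\bfB_w^{\{1\}}$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:ineq}, $c_b(g)\ne0$ if and only if $c_{h_{i_1}(b)}(g')\ne0$. Removing the $n$ factors of $g$ one at a time leaves the empty product $1$. So $c_b(g)\ne0$ if and only if $h_{i_n}\cdots h_{i_1}(b)=1$. This says that $b\in\bfB_w^{\{1\}}$, because that family is recursive. Now use \eqref{eq:supp} and take the union over $\lambda$.
\end{proof}

Corollaries~\ref{cor:one} and~\ref{cor:tp} prove the Theorem.

\begin{remark}
The argument also recovers, at $q=1$, the theorem of Kashiwara \cite{Kas93} and Lusztig \cite{Lus94b} that $\bfB_w^{rep}$ is a basis of the span $\bff_w$ of the monomials $F_{i_1}^{(k_1)}\cdots F_{i_n}^{(k_n)}$. These monomials are the coefficients of $g$ as a series in the $t_j$, so they lie in the span of $\bfB_w^{rep}$. Conversely, let $b\in\bfB_w^{rep}$ and $i=i_1$. Induction on $n$ gives $h_i(b)\in\bff_{s_iw}$, so $F_i^{(\ve_i(b))}h_i(b)\in\bff_w$. By (B2), this vector is $b$ plus a combination of elements of $\bfB_w^{rep}$ with the same degree and larger $\ve_i$. Descending induction on $\ve_i$ gives $b\in\bff_w$.
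\end{remark}

\begin{thebibliography}{Lus94b}

\bibitem[BB05]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem[FO17]{FO} N. Fujita and H. Oya, \emph{A comparison of Newton--Okounkov polytopes of Schubert varieties}, J. Lond. Math. Soc. (2) \textbf{96} (2017), 201--227; arXiv:1610.08783.

\bibitem[Kas91]{Kas91} M. Kashiwara, \emph{On crystal bases of the $Q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[Kas93]{Kas93} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem[Kav15]{Kav} K. Kaveh, \emph{Crystal bases and Newton--Okounkov bodies}, Duke Math. J. \textbf{164} (2015), 2461--2506.

\bibitem[Lus90]{Lus90} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 447--498.

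\bibitem[Lus93]{Lus93} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.

\bibitem[Lus94a]{Lus94a} G. Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem[Lus94b]{Lus94b} G. Lusztig, \emph{Problems on canonical bases}, Proc. Sympos. Pure Math. 56, Part 2, Amer. Math. Soc., 1994, 169--176.

\bibitem[Lus19]{Lus19} G. Lusztig, \emph{Total positivity in reductive groups, II}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{14} (2019), 403--459.

\bibitem[Lus20]{Lus20} G. Lusztig, \emph{The flag manifold over the semifield $\mathbf Z$}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{15} (2020); arXiv:1912.13329.

\bibitem[Lus21]{Lus21} G. Lusztig, \emph{Total positivity in Springer fibres}, Q. J. Math. \textbf{72} (2021), 31--49.

\bibitem[MR04]{MR} B. R. Marsh and K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory \textbf{8} (2004), 212--242.

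\bibitem[NS09]{NS} S. Naito and D. Sagaki, \emph{Mirkovi\'c--Vilonen polytopes lying in a Demazure crystal and an opposite Demazure crystal}, Adv. Math. \textbf{221} (2009), 1804--1842; arXiv:0806.3112.

\bibitem[Ye26]{Ye} J. Y. Ye, \emph{Partitions of canonical bases}, arXiv:2608.24028, 2026.

\end{thebibliography}

\end{document}
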